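\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\W{\mathcal{W}}
\def\1{\mathbf{1}}
\newcommand{\mabp}{p^{*\mathrm{ab}}}
\DeclareMathOperator{\col}{col}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Minimal Abelian maximal pattern complexity]{Sharp lower bounds for the Abelian maximal pattern complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider recurrent words on $r\ge3$ letters which are aperiodic by projection. Kamae, Widmer and Zamboni proved that their Abelian maximal pattern complexity is at least $(r-1)k+1$, and asked whether this is tight for $k\ge3$. We raise the bound to $rk$ for all $k\ge Cr$, where $C$ is an absolute constant. The new bound is attained by rotation words. We also show that the value $(r-1)k+1$ is attained for all $k\le r$, so the range $k\ge Cr$ is optimal up to the value of $C$.
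\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an alphabet of $r$ letters and let $\alpha=\alpha(0)\alpha(1)\cdots\in\A^\N$. A $k$-\emph{pattern} is a set $S=\{s_1<\dots<s_k\}\subset\N$, and the $S$-\emph{factors} of $\alpha$ are the words
\[\alpha[n+S]=\alpha(n+s_1)\cdots\alpha(n+s_k)\qquad(n\in\N).\]
The \emph{maximal pattern complexity} $p^*_\alpha(k)$ is the largest number of $S$-factors over all $k$-patterns $S$. It was introduced by Kamae and Zamboni \cite{KZ}, who showed that $\alpha$ is \emph{aperiodic} (not ultimately periodic) exactly when $p_\alpha^*(k)\ge2k$ for all $k$.

On larger alphabets a stronger hypothesis gives a stronger bound. Call $\alpha$ \emph{aperiodic by projection} if its image under every non-constant map $\A\to\{0,1\}$ is aperiodic.

\begin{thm}[Kamae, Rao \cite{KR}]\label{KR}
If $r\ge2$ and $\alpha$ is aperiodic by projection, then $p^*_\alpha(k)\ge rk$ for all $k\ge1$.
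\end{thm}

Equality holds for \emph{rotation words}, which code an orbit of an irrational rotation of the circle by a partition into $r$ half-open arcs, one for each letter.

Two finite words are \emph{Abelian equivalent} if one is a rearrangement of the other. Counting the $S$-factors up to this equivalence, and again maximizing over $k$-patterns, gives the \emph{Abelian maximal pattern complexity} $\mabp_\alpha(k)\le p^*_\alpha(k)$. Recall that $\alpha$ is \emph{recurrent} if each of its factors occurs infinitely often.

\begin{thm}[Kamae, Widmer, Zamboni \cite{KWZ}]\label{KWZ}
If $r\ge2$ and $\alpha$ is recurrent and aperiodic by projection, then $\mabp_\alpha(k)\ge(r-1)k+1$ for all $k\ge1$.
\end{thm}

This bound is attained when $r=2$ or $k=2$. Two questions are left open in \cite{KWZ} for $r\ge3$: whether the bound is tight for $k\ge3$, and whether a single word can attain it for all $k$. Zeng, Xue and Zeng \cite{ZXZ1} recently showed that the analogous bound for two-dimensional words is attained for all $r$ and $k$, and they record the one-dimensional problem as open. In \cite{ZXZ2} they treat weaker hypotheses, and obtain in particular the sharp bound $k+r-1$ for recurrent aperiodic words using $r$ letters.

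We show that, for recurrent words and $k$ large compared with $r$, passing to Abelian classes costs nothing in Theorem~\ref{KR}.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. If $\#\A=r\ge3$ and $\alpha\in\A^\N$ is recurrent and aperiodic by projection, then
\[\mabp_\alpha(k)\ge rk\qquad\text{for all }k\ge Cr.\]
Equality holds for rotation words.
\end{thm}

A restriction on $k$ of this order is necessary:

\begin{thm}\label{small}
For each $r\ge3$ there is a recurrent word $\alpha$ on $r$ letters, aperiodic by projection, with $\mabp_\alpha(k)=(r-1)k+1$ for all $1\le k\le r$.
\end{thm}

Thus, if $\mu(r,k)$ denotes the minimum of $\mabp_\alpha(k)$ over the words of Theorem~\ref{KWZ}, then for $r\ge3$
\[
\mu(r,k)=\begin{cases}(r-1)k+1&\text{if }k\le r,\\ rk&\text{if }k\ge Cr.\end{cases}
\]
This answers the first question outside the window $r<k<Cr$, and answers the second in the negative. Theorems~\ref{KWZ} and~\ref{main} also give $\mabp_\alpha(k)>r(k-C)$ for every $k$.

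Our starting point is the proof of Theorem~\ref{KWZ}, which finds the words $a^jb^{k-j}$ along the edges $\{a,b\}$ of a connected graph on $\A$. If $\mabp_\alpha(k)<rk$, this graph is a tree. In Section~3 we deduce that $\alpha$ codes an odometer by a partition with finite boundary. In Section~4 we use the group structure to build patterns with at least $rk$ Abelian classes. The idea of studying low pattern complexity through the maximal equicontinuous factor and the boundary of the coding is due to Le, Pavlov and Schlortt \cite{LPS}. Their structure theorem assumes a bound on $p^*_\alpha$, so we need a different argument.

We do not determine $\mu(r,k)$ for $r<k<Cr$.

\section{Background \& notation}

In Sections 2--4 we assume that $r\ge3$ and that $\alpha$ is recurrent and aperiodic by projection.

Let $\E_a\in\R^\A$ be the unit vector at $a$. The \emph{Parikh vector} of $u=u_1\cdots u_n$ is $\Psi(u)=\sum_i\E_{u_i}$, and Abelian classes correspond to Parikh vectors. Maps defined on $\A$ act on words letter by letter. A \emph{doubleton} is a two-element set $e\subset\A$, and $\pi_e$ is the quotient map of $\A$ which identifies its two letters. Since $r\ge3$, the word $\pi_e\alpha$ is aperiodic.

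Let $X\subset\A^\Z$ be the compact set of bi-infinite words all of whose factors occur in $\alpha$, and let $T$ be the shift. Write $[x]_l$ for the set of points of $X$ which agree with $x$ on $[-l,l]$. By recurrence we can fix integers $d_i\ge i$ such that the prefix of $\alpha$ of length $i$ occurs at position $d_i$. It follows that $\alpha$ is the right half of a point of $X$. Hence the \emph{transitive} points, those containing every factor of $\alpha$, are dense in $X$. Moreover, every non-empty open $V\subset X$ meets $T^{-d_i}V$ for all large $i$.

\begin{lemma}\label{rows}
For any $x_1,\dots,x_k\in X$, not necessarily distinct, the words $x_1(n)\cdots x_k(n)$, $n\in\Z$, have at most $\mabp_\alpha(k)$ Parikh vectors.
\end{lemma}

\begin{proof}
For some $l$, all these words occur with $|n|\le l$. By recurrence there are $s_1<\dots<s_k$ in $\N$ such that $x_i(n)=\alpha(s_i+l+n)$ for $|n|\le l$.
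\end{proof}

We use the following classical description of the maximal equicontinuous factor.

\begin{thm}[Veech \cite{V}; see also \cite{Au}]\label{veech}
Let $T$ be a minimal homeomorphism of a compact metric space $X$. There exist a compact metrizable Abelian group $G$, an element $g_0$ generating a dense subgroup, and a continuous surjection $\rho:X\to G$ with $\rho(Tx)=\rho(x)+g_0$, such that $\rho(y)=\rho(y')$ if and only if there are $x_i\to y$, $x_i'\to y'$ and $n_i\in\Z$ with $\operatorname{dist}(T^{n_i}x_i,T^{n_i}x_i')\to0$.
\end{thm}

Finally, we record an elementary fact.

\begin{lemma}\label{grid}
Given at most $J$ affine maps from $\R^d$ to real vector spaces, none identically zero, there is a point of $\{0,\dots,J\}^d$ at which none of them vanishes.
\end{lemma}

\begin{proof}
Each map vanishes on at most a fraction $1/(J+1)$ of these points.
\end{proof}

\section{Sensitive pairs \& odometers}

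Throughout this section and the next, $k$ is a fixed integer such that
\begin{equation}\tag{$*$}
k\ge28(r+1)\qquad\text{and}\qquad\mabp_\alpha(k)<rk.
\end{equation}
Our aim is to show that $k<Cr$.

\begin{definition}
Let $\Theta$ be a set, whose elements we call \emph{markers}. A \emph{line} $(e,\sigma)$ consists of a doubleton $e$, its \emph{edge}, and a map $\sigma:\Theta\to\A$. Its \emph{type} is $(e,\pi_e\sigma)$. A set of lines is a \emph{system} if the edges form a connected graph on $\A$ and if, for any $0\le\nu\le9$ and any markers $\theta_1,\dots,\theta_\nu$ (repetitions allowed), the words
\[a^jb^{k-\nu-j}\sigma(\theta_1)\cdots\sigma(\theta_\nu),\]
taken over all lines $(\{a,b\},\sigma)$ and all $0\le j\le k-\nu$, have fewer than $rk$ Parikh vectors.
\end{definition}

\begin{lemma}\label{lines}
The graph of a system is a tree, and the system has at most $r$ types. In other words, each edge carries one type, except that one edge may carry two.
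\end{lemma}

\begin{proof}
With $\nu=0$, a graph with at least $r$ edges gives at least $r+r(k-1)=rk$ vectors. So the graph is a tree.

Suppose there are $r+1$ lines of different types. We may choose them to cover all $r-1$ edges. Then at most three pairs of them share an edge. For each such pair, with edge $e$, choose a marker at which the two maps $\pi_e\sigma$ differ. By Lemma~\ref{grid} we can repeat each of these markers between $0$ and $3$ times so that, for each such pair, the two vectors $\Psi(\pi_e\sigma(\theta_1)\cdots\pi_e\sigma(\theta_\nu))$ differ. Two chosen lines with the same edge then have no Parikh vector in common.

Keep only the words with $j>\nu$ and $k-\nu-j>\nu$. The Parikh vector of such a word determines the edge, as the set of letters occurring more than $\nu$ times. We obtain at least $(r+1)(k-28)\ge rk$ vectors, a contradiction.
\end{proof}

Call $(y,y')\in X^2$ a \emph{sensitive pair} if, for every $l$ and every non-empty open $V\subset X$, some $T^nV$ with $n\in\Z$ meets both $[y]_l$ and $[y']_l$. This notion, and its connection with the relation in Theorem~\ref{veech}, are known in topological dynamics; see Ye and Zhang \cite{YZ}. We include the short proofs of what we need.

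\begin{lemma}\label{sens}
For any $x_i\in X$, every limit point of $(x_i,T^{d_i}x_i)$ or of $(x_i,T^{-d_i}x_i)$ is a sensitive pair. If $X$ is minimal and $\rho(y)=\rho(y')$, then $(y,y')$ is a sensitive pair.
\end{lemma}

\begin{proof}
Fix $V$ and $l$, and let $(y,y')$ be a limit point of $(x_i,T^{d_i}x_i)$. For some $i$ the open sets $V\cap T^{-d_i}V$ and $[y]_l\cap T^{-d_i}[y']_l$ are both non-empty. Some $T^n$ maps a transitive point of the first into the second, and then $T^nV$ meets $[y]_l$ and $[y']_l$. The case of $-d_i$ follows by symmetry.

For the last claim, Theorem~\ref{veech} gives $x\in[y]_l$ and $x'\in[y']_l$ which agree on an interval as long as we wish. By minimality, some $n$ then satisfies $T^nx,T^nx'\in V$.
\end{proof}

The next lemma is a version, for points of $X$ in place of letters, of the selection argument of \cite{KWZ}.

\begin{lemma}\label{ladder}
One can assign to each sensitive pair $(y,y')$ a point $z\in X$, its \emph{head}, so that the set $L$ of all the resulting pairs $(z,y)$ and $(z,y')$ has the following property. For each finite $L_0\subset L$ and each $l$, there are $x_1,\dots,x_k\in X$ such that, for every $(z,w)\in L_0$ and $0\le j\le k$, some $n\in\Z$ satisfies
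\[T^nx_i\in[z]_l\quad(i\le j),\qquad T^nx_i\in[w]_l\quad(i>j).\]
\end{lemma}

\begin{proof}
Fix $l$ and a finite set $\Sigma$ of sensitive pairs. The assignments which work for $\Sigma$ and $l$ form a closed subset of a product of copies of $X$, and this subset decreases as $\Sigma$ and $l$ grow. By compactness it suffices to show that it is non-empty.

For $\tau=(y,y')\in\Sigma$, call $I\subset\Z$ $\tau$-\emph{active} on a non-empty open set $U$ if, for every non-empty open $V\subset U$, some $T^nV$ with $n\in I$ meets both $[y]_l$ and $[y']_l$. Thus $\Z$ is $\tau$-active on $X$, and activity passes to open subsets. If $I'\cup I''$ is active on $U$ and $V$ witnesses that $I'$ is not, then $I''$ is active on $V$. So in any finite partition of an active set, one part is active on a smaller open set.

We construct decreasing non-empty open sets $U_j$ and decreasing sets $I_{\tau,j}$ for $j\ge0$, together with points $x'_j\in U_{j-1}$ for $j\ge1$, so that for each $\tau=(y,y')\in\Sigma$:
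\begin{enumerate}
\item $I_{\tau,j}$ is $\tau$-active on $U_j$;
\item for $j\ge1$, the cylinder $[T^nx'_j]_l$ is the same for all $n\in I_{\tau,j}$;
\item $T^nU_j\subset[y]_l$ and $T^{n'}U_j\subset[y']_l$ for some $n,n'\in I_{\tau,j}$.
\end{enumerate}
Start with $I_{\tau,0}=\Z$. At stage $j\ge1$ choose any $x'_j\in U_{j-1}$, partition each $I_{\tau,j-1}$ according to $[T^nx'_j]_l$, and shrink the open set until one part of each partition is active. At every stage, including $j=0$, activity lets us obtain (3) by shrinking twice more for each $\tau$.

Choose $j_1<\dots<j_k$ such that, for each $\tau$, the cylinder in (2) is the same at these $k$ stages. Let the head of $\tau$ be any point of that cylinder, and put $x_i=x'_{j_i}$. The required integers $n$ are given by (3) at the stages $0,j_1,\dots,j_k$.
\end{proof}

Let $\Theta$ consist of two copies of $\Z$. For $(z,w)\in L$ and $n$ with $z(n)\ne w(n)$, form the line with edge $\{z(n),w(n)\}$ whose map is $T^nz$ on the first copy and $T^nw$ on the second. These lines form a system. For the counting condition, apply Lemma~\ref{rows} to the points $T^{s_i}x_i$, where the $x_i$ come from Lemma~\ref{ladder} and $s_1,\dots,s_k$ lists the markers from the first copy, then $k-\nu$ zeros, then the markers from the second copy. For connectedness, let $\chi:\A\to\{0,1\}$ be non-constant. No $d_i$ is a period of $\chi\alpha$, so Lemma~\ref{sens} gives a sensitive pair with $\chi y(0)\ne\chi y'(0)$. Comparing with its head, we see that $\chi$ is non-constant on some edge.

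Let $\mathcal T$ be the tree of this system. For an edge $e$ of $\mathcal T$, let $\chi_e$ be the characteristic function of one component of $\mathcal T-e$. Then $\chi_e$ factors through $\pi_f$ for each edge $f\ne e$, and the functions $\chi_f$ with $f\ne e$ together determine $\pi_e$.

Let $Z_e$ be the set of words $\pi_eT^nz$ and $\pi_eT^nw$ arising from the lines with edge $e$. By Lemma~\ref{lines}, $\#Z_e\le4$. Say that the position $n$ is $e$-\emph{singular} for $x\in X$ if $T^n\pi_ex\in Z_e$. If $\pi_ex$ is not periodic, there are only finitely many such positions. By construction,
\begin{equation}\label{sing}
(z,w)\in L,\ \ \chi_ez(n)\ne\chi_ew(n)\ \Longrightarrow\ n\text{ is $e$-singular for both $z$ and $w$.}
\end{equation}

\begin{lemma}\label{fibre}
If $e$ is an edge of $\mathcal T$ and $\beta\in\pi_eX$ is not periodic, then only finitely many $y\in X$ satisfy $\pi_ey=\beta$.
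\end{lemma}

\begin{proof}
Call $\mathbf x=(x_1,\dots,x_5)\in X^5$ \emph{separated} if its entries have a common image $\pi_e\mathbf x$, and any two of them differ at a position which is not $e$-singular. If the lemma fails, the pigeonhole principle gives five distinct preimages of $\beta$ which agree at all $e$-singular positions. They form a separated tuple $\mathbf y$. Let $Y\subset X^5$ be its orbit closure under the diagonal action of $T$. Each tuple in $Y$ has a common $\pi_e$-image. Let $Q$ be the set of limit points of sequences $(\mathbf x_i,T^{\pm d_i}\mathbf x_i)$ with $\mathbf x_i\in Y$.

We claim that if $(\mathbf x,\mathbf x')\in Q$ and $\mathbf x$ is separated, then $\pi_e\mathbf x=\pi_e\mathbf x'$, and $\mathbf x$ and $\mathbf x'$ agree at every position which is not $e$-singular. Let $z_j$ be the head of the sensitive pair $(x_j,x_j')$. By \eqref{sing}, $\chi_ez_j$ agrees with $\chi_ex_j$ off the $e$-singular positions of $\mathbf x$. So the five words $\chi_ez_j$ are distinct. If $\pi_e\mathbf x\ne\pi_e\mathbf x'$, there are an edge $f\ne e$ and a position $n$ with $\chi_fx_j(n)\ne\chi_fx'_j(n)$ for all $j$. By \eqref{sing}, the five words $T^n\pi_fz_j$ then lie in $Z_f$. They are distinct because $\chi_e$ factors through $\pi_f$, and this contradicts $\#Z_f\le4$. Hence $\pi_e\mathbf x=\pi_e\mathbf x'$, and the rest of the claim follows from \eqref{sing}.

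Choose a finite set $F$ of positions, none $e$-singular for $\mathbf y$, on which the entries of $\mathbf y$ are pairwise different. Let $O$ be the clopen set of $\mathbf x\in Y$ such that $\mathbf x=\mathbf y$ on $F$ and $\pi_e\mathbf x=\beta$ on $[-l,l]$. For large $l$, no position in $F$ is $e$-singular for any member of $O$, so all members of $O$ are separated. By the claim, $Q$ does not meet $O\times(Y\setminus O)$. By compactness, $T^{d_i}O=O$ for large $i$. Thus $\bigcup_nT^nO$ is closed, and so equals $Y$. Hence every tuple in $Y$ is separated.

Now choose $n_i$ with $\beta(n_i)\ne\beta(n_i+d_i)$. Any limit point of $(T^{n_i}\mathbf y,T^{n_i+d_i}\mathbf y)$ contradicts the claim.
\end{proof}

Let $K$ be the set of $y\in X$ such that $\pi_ey$ is a non-periodic element of $Z_e$ for some edge $e$. By Lemma~\ref{fibre}, $K$ is finite.

\begin{lemma}\label{minimal}
$X$ is minimal.
\end{lemma}

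\begin{proof}
Suppose not. Take a prefix $P$ of $\alpha$ so long that some point of $X$ avoids $P$, every non-transitive point of $K$ avoids $P$, and, for each edge $e$, every periodic element of $Z_e$ avoids $\pi_eP$.

Let $(z,w)\in L$ with $z\ne w$, and suppose that one of the two points contains $P$. By \eqref{sing} and the choice of $P$, this point is a shift of an element of $K$, and hence is transitive. It therefore has only finitely many singular positions, and contains $P$ infinitely often. By \eqref{sing}, the other point contains $P$ as well. Consequently, if one member of a sensitive pair contains $P$, so does the other.

However, $\alpha$ has arbitrarily long factors avoiding $P$, each followed by a further occurrence of $P$. So some $y\in X$ has an occurrence of $P$ starting at $0$ and none starting at a negative position. A limit point $y'$ of $T^{-d_i}y$ avoids $P$, and $(y,y')$ is sensitive by Lemma~\ref{sens}. This is a contradiction.
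\end{proof}

\begin{proposition}\label{key}
There exist an infinite, totally disconnected, compact metrizable Abelian group $G$, a finite set $B\subset G$, and a locally constant map $\phi:G\setminus B\to\A$ with the following properties. Here $A_g$ denotes the set of letters which $\phi$ takes in every neighborhood of $g$.
\begin{enumerate}
\item $\#A_\xi\ge2$ for $\xi\in B$, and a map on $\A$ which is constant on each $A_\xi$ is constant.
\item If $\phi(g+h)=\phi(g)$ for all but finitely many $g$, then $h=0$.
\item For any $g_1,\dots,g_k\in G$, the words $\phi(h+g_1)\cdots\phi(h+g_k)$, over all $h$ for which they are defined, have fewer than $rk$ Parikh vectors.
\end{enumerate}
\end{proposition}

For a doubleton $e$, let $H_e$ be the group of $h\in G$ such that $\pi_e\phi(g+h)=\pi_e\phi(g)$ for all but finitely many $g$. Property (2) implies
\begin{equation}\label{HH}
H_e\cap H_f=\{0\}\qquad(e\ne f).
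\end{equation}

\begin{proof}
Take $G$, $g_0$ and $\rho$ from Theorem~\ref{veech}. Put $A_g=\{y(0):\rho(y)=g\}$ and $B=\{g:\#A_g\ge2\}$. For $g\notin B$ let $\phi(g)$ be the element of $A_g$. By compactness, $\phi$ is locally constant.

Every point of $X$ is now transitive, so $K$ contains every point for which $0$ is singular. By Lemma~\ref{sens} and \eqref{sing}, $B\subset\rho(K)$, and each point outside the countable set $\bigcup_nT^nK$ is alone in its $\rho$-fiber. Since $X$ is infinite and minimal, the set of these points is uncountable and dense. So $G$ is uncountable and has no isolated points, and the two descriptions of $A_g$ agree.

If $\chi$ is constant on each $A_\xi$, then $\chi\phi$ extends to a locally constant function on $G$. This function is invariant under $dg_0$ for some $d\ge1$, so $\chi\alpha$ is periodic and $\chi$ is constant. This proves (1). For (2), choose $y$ such that $\rho(y)+\Z g_0$ avoids $B$, $B-h$ and the exceptional set. Any point above $\rho(y)+h$ then equals $y$, so $h=0$. For (3), apply Lemma~\ref{rows} with $\rho(x_i)=g_i$ and approximate $h$ by multiples of $g_0$.

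It remains to show that $G$ is totally disconnected. For an edge $e$ of $\mathcal T$, let $B_e$ be the set of $g$ such that $\chi_e$ is non-constant on $A_g$. It is non-empty by (1). By Lemma~\ref{sens}, each $g\in B_e$ equals $\rho(w)$ for some $(z,w)\in L$ with $\{z(0),w(0)\}=e$. Also, $\pi_ew=\pi_ew'$ implies $\rho(w')-\rho(w)\in H_e$, because $\rho(w)+\Z g_0$ is dense. By Lemma~\ref{lines}, each $B_f$ therefore meets at most two cosets of $H_f$, and some $B_e$ lies in one coset of $H_e$.

Put $H=H_e$. We claim that $H$ is finite and that, for some edge $f$, the function $\chi_f\phi$ is $H$-invariant and $B_f$ is one coset of $H$. If $H=\{0\}$, take $f=e$. Otherwise take any edge $f\ne e$. Since $\chi_e$ factors through $\pi_f$, the set $B_e$ is $H_f$-invariant. Hence $H_f\subset H_e$, so $H_f=\{0\}$ by \eqref{HH}, and $\#B_f\le2$. As $\chi_f\phi$ and $B_f$ are $H$-invariant, the claim follows.

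Thus $\chi_f\phi$ induces a function $\psi$ on $G/H$ which is locally constant off one point $\xi$ and takes both values near $\xi$. Suppose that the identity component $\Gamma$ of $G/H$ is non-trivial. Every non-degenerate continuum has a non-cut point, so by homogeneity $\Gamma$ has no cut point. Hence $\psi$ is constant on each coset of $\Gamma$ with $\xi$ removed. For $0\ne h\in\Gamma$ we get $\psi(g)=\psi(g+h)$ for $g\neq\xi$ near $\xi$, and the right side is constant there. This is a contradiction. So $G/H$ is totally disconnected, and hence so is $G$.
\end{proof}

\section{Ladders \& spikes}

We keep the assumption $(*)$ and the notation of Proposition~\ref{key}. The \emph{color} of a small non-zero $d\in G$ is
\[\col(d)=(\phi(\xi+d))_{\xi\in B}\in\A^B.\]
Let $\W$ be the set of colors which occur arbitrarily near $0$, so that $A_\xi=\{\omega(\xi):\omega\in\W\}$. For $\omega\in\W$, let $\phi_\omega:G\to\A$ be the extension of $\phi$ by $\omega$. For each $g$ we have $\phi(g+d)=\phi_{\col(d)}(g)$ for all sufficiently small $d\ne0$.

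Given $\xi,\xi'\in B$, there are two colors which differ at both points. Indeed, take two which differ at $\xi$. If they agree at $\xi'$, any color with another value at $\xi'$ differs from one of them at both points.

Fix a neighborhood basis $G_1\supset G_2\supset\cdots$ of $0$ consisting of open subgroups, with $\col(G_1\setminus\{0\})=\W$. For $d\in G_m\setminus G_{m+1}$ put
\[R(d)=\{(\col(g+d),\col(g)):g\in G_m\setminus\{0,-d\}\}.\]
For each $\omega\in\W$ fix $R_\omega\subset\W^2$ such that there are arbitrarily small $d$ with $\col(d)=\omega$ and $R(d)=R_\omega$. Taking $g$ near $0$ shows that $\{\omega\}\times\W\subset R_\omega$. Moreover,
\begin{equation}\label{exit}
R_\omega\text{ meets }\mathcal D\times(\W\setminus\mathcal D)\quad\text{whenever }\emptyset\ne\mathcal D\subsetneq\W.
\end{equation}
This is clear if $\omega\in\mathcal D$. Otherwise take $d$ as above and let $O=\{g\in G_m\setminus\{0\}:\col(g)\in\mathcal D\}$. The set $O\setminus(O-d)$ has non-empty interior. By invariance of Haar measure, $(O-d)\setminus O$ has positive measure, which gives \eqref{exit}.

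A \emph{list} is a sequence of $k$ entries $(\gamma_i,\omega_i)\in G\times\W$. Given a list, a point $h\in G$, and a color $\omega$ called the \emph{tail}, we write
\[u_i=\phi_{\omega_i}(h+\gamma_i),\qquad t_i=\phi_\omega(h+\gamma_i).\]

\begin{lemma}\label{list}
For any list, the words $t_1\cdots t_k$ and
\[u_1\cdots u_{j-1}\;\phi_{\omega'}(h+\gamma_j)\;t_{j+1}\cdots t_k\qquad\bigl(1\le j\le k,\ (\omega',\omega)\in R_{\omega_j}\bigr),\]
over all $h$ and $\omega$, have fewer than $rk$ Parikh vectors in total.
\end{lemma}

\begin{proof}
Finitely many $h$ account for all these words. Choose $m$ so that $\phi(h+\gamma_i+d)=\phi_{\col(d)}(h+\gamma_i)$ for these $h$, all $i$, and all $d\in G_m\setminus\{0\}$. Choose an element of $G_m$ of each color. Then, for $j=1,\dots,k$ in turn, choose $\varepsilon_j$ of color $\omega_j$ with $R(\varepsilon_j)=R_{\omega_j}$, and a witness $g$ for each element of $R(\varepsilon_j)$. We take $\varepsilon_j$, and hence its witnesses, in a subgroup $G_{m_j}\subset G_m$ so small that adding its elements does not change the color of anything chosen earlier.

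If $g$ is the witness of $(\omega',\omega)\in R(\varepsilon_j)$, then $g+\varepsilon_i$ has color $\omega_i$, $\omega'$ or $\omega$ according as $i<j$, $i=j$ or $i>j$. If $g$ is the initial element of color $\omega$, every $g+\varepsilon_i$ has color $\omega$. Now apply Proposition~\ref{key}(3) to $g_i=\gamma_i+\varepsilon_i$, at the points $h+g$.
\end{proof}

The words of Lemma~\ref{list} include all the \emph{ladder words}
\[u_1\cdots u_j\,t_{j+1}\cdots t_k\qquad(0\le j\le k).\]
Fix $\omega^0\in\W$ and take $\Theta=G$. For $\xi\in B$ and $\omega\in\W$ with $\omega(\xi)\ne\omega^0(\xi)$, form the line with edge $\{\omega^0(\xi),\omega(\xi)\}$ and map $g\mapsto\phi_\omega(\xi+g)$. These lines form a system $\mathcal L(\omega^0)$. Connectedness is Proposition~\ref{key}(1). For the counting condition, use the list with $k-\nu$ entries $(0,\omega^0)$ followed by the entries $(\theta_i,\omega^0)$.

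The tree of $\mathcal L(\omega^0)$ is the union, over $\xi\in B$, of the stars on $A_\xi$ with center $\omega^0(\xi)$. If two lines with edge $e$, coming from $\xi$ and $\xi'$, have the same type, then $\xi-\xi'\in H_e$.

For $A\subset\A$ let $V(A)$ be the span of the vectors $\E_a-\E_b$ with $a,b\in A$.

\begin{lemma}\label{sets}\leavevmode
\begin{enumerate}
\item If $\xi\ne\xi'$ and $\#(A_\xi\cap A_{\xi'})\ge2$, then $A_\xi=A_{\xi'}$ is a doubleton. As $A$ runs over the distinct sets $A_\xi$, $\xi\in B$, the spaces $V(A)$ are linearly independent and $\sum_A(\#A-1)=r-1$.
\item Let $e$ be a doubleton contained in some $A_\zeta$, and let $\eta\in H_e$. Then $A_{\xi+\eta}=A_\xi$ for each $\xi\in B$ with $A_\xi\ne e$.
\item If $(\omega',\omega)\in R_{\omega^0}$ and $\xi\in B$, then $\omega^0(\xi)$, $\omega'(\xi)$, $\omega(\xi)$ are not three distinct letters.
\end{enumerate}
\end{lemma}

\begin{proof}
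(1) Suppose that the two sets share two letters. If, say, $c\in A_\xi\setminus A_{\xi'}$, choose $\omega^0$ with $\omega^0(\xi)=c$. The two stars then contain a cycle, which is impossible. So $A_\xi=A_{\xi'}$. Suppose that this set has at least three letters. By \eqref{HH}, at most one doubleton $e$ satisfies $\xi-\xi'\in H_e$, and we choose $\omega^0(\xi)$ outside it. The two stars lie in a tree, so they coincide, and each of their edges carries two types. This contradicts Lemma~\ref{lines}. The remaining assertions hold because the distinct stars partition the edges of a tree.

(2) We have $\pi_eA_{\xi+\eta}=\pi_eA_\xi$, so $V(A_\xi)\subset V(A_{\xi+\eta})+V(e)$. If $A_{\xi+\eta}\ne A_\xi$, independence gives $V(A_\xi)\subset V(e)$, that is, $A_\xi=e$.

(3) Suppose that they are distinct letters $c,b,a$. Use the constant list $(0,\omega^0)$. Its ladder words give $(r-1)k+1$ vectors, each supported in an edge of the tree. Lemma~\ref{list} also counts the words $c^{j-1}ba^{k-j}$ for $1\le j\le k-1$. Since $\{c,a\}$ and $\{c,b\}$ are edges, $\{a,b\}$ is not. So these words give $k-1$ new vectors, for a total of $rk$, a contradiction.
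\end{proof}

Consider a list, and suppose that $\xi=h+\gamma_j\in B$ and $b\in A_\xi\setminus\{u_j\}$. Apply \eqref{exit} to $R_{\omega_j}$ and the set of colors with value $b$ at $\xi$, and then use Lemma~\ref{sets}(3). We obtain a tail $\omega$, depending only on $(\xi,\omega_j,b)$, such that $t_j=u_j$ and the \emph{spike word}
\[u_1\cdots u_{j-1}\;b\;t_{j+1}\cdots t_k\]
is among the words of Lemma~\ref{list}. Ladder words account for the bound of Theorem~\ref{KWZ}, and spike words will supply most of the gain. First we exclude the case of one boundary point, for which we use a different kind of pattern.

\begin{lemma}\label{one}
$\#B\ge2$.
\end{lemma}

\begin{proof}
Suppose that $B$ is one point, and identify colors with letters. For each letter $c$ there are arbitrarily small $d$ with $\col(d)=\col(-d)=c$. Indeed, taking $g$ near $-d$ shows that $R(d)$ contains $(b,\col(-d))$ for every letter $b$. Since $r\ge3$, Lemma~\ref{sets}(3) forces $\col(-d)=c$ when $\col(d)=c$ and $R(d)=R_c$.

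Let $U$ be a set of Parikh vectors of words of length $n$. Call it \emph{realizable}, of length $n$, if for each $m$ there are $g_1,\dots,g_n\in G_m$ such that each element of $U$ equals $\Psi(\col(h+g_1)\cdots\col(h+g_n))$ for some $h\in G_m$. The set $I=\{\E_a:a\in\A\}$ is realizable. If $U$ and $U'$ are realizable, of lengths $n$ and $n'$, then so is
\[U*_cU'=\{(n+n')\E_a:a\in\A\}\cup(U+n'\E_c)\cup(U'+n\E_c).\]
To see this, choose $h_a\in G_m$ of each color $a$, and then a sufficiently small $d$ with $\col(\pm d)=c$. Realize $U$ and $U'$ in a still smaller subgroup $G_{m'}$, and translate the points realizing $U'$ by $d$. The three parts come from $h=h_a$, from $h\in G_{m'}$, and from $h\in G_{m'}-d$.

Let $c_1,c_2,\dots$ run periodically through three distinct letters. Write $k=n_0+3j$ with $3\le n_0\le5$, and let $U_0=\{n_0\E_a:a\in\A\}$. Define
\[U_i=U_{i-1}*_{c_i}Y_i,\qquad Y_i=\begin{cases}I*_{c_{i+1}}I&(i\text{ odd}),\\ I&(i\text{ even}).\end{cases}\]
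Thus $\#Y_i$ is $2r-1$ or $r$, and $U_{2j}$ is realizable of length $k$.

Let $i\ge1$ and let $n$ be the length of $U_i$. We list the vectors of $U_i$ whose $a$-coordinate is at least $n-2$. For $i$ odd and $a\ne c_i$, they are $n\E_a$ and $(n-2)\E_a+2\E_{c_i}$. Hence, for $i$ even and $a=c_{i+1}$, they are $n\E_a$ and $(n-1)\E_a+\E_{c_i}$. In the latter case $\E_a+\E_{c_i}\notin Y_{i+1}$. It follows in both cases that the translates of $U_i$ and $Y_{i+1}$ inside $U_{i+1}$ share only the multiple of $\E_{c_{i+1}}$. So
\[\#U_{i+1}=\#U_i+\#Y_{i+1}+r-2\qquad(i\ge1).\]
Two consecutive steps add $5(r-1)$ vectors. Since $r\ge3$ and $k\ge80$,
\[\#U_{2j}\ge5(r-1)(j-1)\ge\tfrac{10}{9}\,r(k-8)\ge rk,\]
contrary to Proposition~\ref{key}(3).
\end{proof}

Next we consider periodic lists. Fix a \emph{period} $(\gamma_i,\omega_i)_{1\le i\le m}$ with $m\le3$. For given $h$ and $\omega$ write $u=u_1\cdots u_m$ and $t=t_1\cdots t_m$, and suppose that $v=\Psi(u)-\Psi(t)\ne0$. A \emph{progression} is a triple $(h,\omega,w)$, where for some \emph{index} $i$ either
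\begin{itemize}
\item $u_i\ne t_i$ and $w=u_1\cdots u_it_{i+1}\cdots t_m$ (a ladder progression), or
\item $u_i=t_i$ and $w=u_1\cdots u_{i-1}bt_{i+1}\cdots t_m$ is a spike word with tail $\omega$ (a spike progression).
\end{itemize}
Its \emph{step} is $v$ and its \emph{offset} is $\Psi(w)-\Psi(t)$. Two progressions are \emph{equivalent} if their steps are parallel and, modulo $\R v$, they have the same offset and the same vector $\E_{\phi_\omega(h+g)}$ for each $g\in G$.

\begin{lemma}\label{prog}
There is a number $k_*(r)$, depending only on $r$, such that if some period has $mr+1$ pairwise inequivalent progressions, then $k<k_*(r)$.
\end{lemma}

\begin{proof}
Put $J=\binom{mr+1}2$. Use a list consisting of $n$ periods followed by some entries $(\theta,\omega_1)$, where the $\theta\in G$ are called markers. Each progression gives the words $u^jwt^{n-1-j}$, $0\le j<n$, followed by the letters $\phi_\omega(h+\theta)$. Their Parikh vectors are $n$ distinct points of the affine line
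\[n\Psi(t)+\mathbf b+\R v,\qquad \mathbf b=\Psi(w)-\Psi(t)+\sum_\theta\E_{\phi_\omega(h+\theta)}.\]

Begin with $k\bmod m$ markers equal to $0$. For each pair of progressions with parallel steps, choose if possible a point $g$ at which the vectors $\E_{\phi_\omega(h+g)}$ differ modulo $\R v$, and add $m\lambda_g$ markers equal to $g$. For each such pair, the difference of the vectors $\mathbf b$ modulo $\R v$ is an affine function of the $\lambda_g$. By inequivalence it is not identically zero. By Lemma~\ref{grid} we can choose $0\le\lambda_g\le J$ so that none of these functions vanishes. This determines $n\ge k/m-J^2-1$.

Two progressions with parallel steps now lie on the same affine line for at most one value of $n$. That value is bounded in terms of $r$, since all the integer vectors $\Psi(t)$, $\mathbf b$ and $v$ are. So if $k$ is large in terms of $r$, we have $mr+1$ distinct affine lines and at least $(mr+1)n-J\ge rk$ vectors. This contradicts Lemma~\ref{list}.
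\end{proof}

\begin{proposition}\label{fixed}
$k<k_*(r)$.
\end{proposition}

\begin{proof}
We find a period to which Lemma~\ref{prog} applies.

\medskip\noindent
\textbf{Case 1:} the sets $A_\xi$, $\xi\in B$, are pairwise distinct.

By Lemma~\ref{one} we can choose $\xi\ne\xi'$ in $B$. Put $\delta=\xi'-\xi$, and take colors $\omega^0,\omega^1$ which differ at both points. Use the period
\[(0,\omega^0),\ (\delta,\omega^1),\ (2\delta,\omega^0),\]
omitting the last entry if $2\delta=0$. The $\gamma_i$ are distinct, so for each $h$ the spaces $V(A_{h+\gamma_i})$ are independent. In particular, $v\ne0$ whenever $u\ne t$.

We claim that progressions with different data $(h,t,i)$ are inequivalent. First fix $h$. By independence, different words $t$ give non-parallel steps. For the same $t$ and indices $i<i'$, compare the offsets component by component. If one progression is a spike, the offsets differ in a component where $v$ vanishes. If both are ladders, the offsets agree in component $i$, where $v$ does not vanish, and differ in component $i'$. In both cases their difference is not in $\R v$.

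Now suppose that progressions at $h$ and $h+\eta$ are equivalent, with $\eta\ne0$. By Proposition~\ref{key}(2), $v$ is parallel to $\E_a-\E_b$ for some doubleton $e=\{a,b\}$, and $\eta\in H_e$. By Lemma~\ref{sets}(2), no $A_\zeta$ contains $e$. For each $\zeta\in B$, the sets $A_\zeta$ and $A_{\zeta+\eta}$ have the same $\pi_e$-image and share at most one letter. So they are $\{a,c\}$ and $\{b,c\}$ in some order. These are edges of a tree, so $c$ does not depend on $\zeta$. Hence $B=\{\xi,\xi'\}$, $\delta=\eta=-\eta$ and $m=2$. Also, each color takes the value $c$ at both points or at neither, so $\W=\{\omega^0,\omega^1\}$. But then $u_i\ne t_i$ for only one $i$, and $v$ is parallel to $\E_a-\E_c$ or $\E_b-\E_c$. This contradiction proves the claim.

For each index $i$ and each $\zeta\in B$, put $h=\zeta-\gamma_i$. Each $a\in A_\zeta\setminus\{u_i\}$ gives a ladder progression with $t_i=a$. By Lemma~\ref{sets}(1), this makes $m(r-1)$ progressions. We find four more.

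For $j=0,1$ put $h_j=\xi-j\delta$. At $h_j$, two of the points $h_j+\gamma_i$ are $\xi$ and $\xi'$, and the corresponding letters of $u$ form the pair
\[P_j=(\omega^j(\xi),\omega^{1-j}(\xi')).\]
Suppose first that no color takes the values $P_j$ at $(\xi,\xi')$. A spike at $h_j$, at either of these two indices, then has $u\ne t$. This gives two spike progressions. Suppose instead that some color $\omega$ takes the values $P_j$. At $h_{1-j}$, the tails $\omega$ and $\omega^j$ give different words $t$ with the same letter $t_i\ne u_i$ at the index belonging to $\xi$. The tails $\omega$ and $\omega^{1-j}$ do the same at the index belonging to $\xi'$. This gives two additional ladder progressions.

Doing this for $j=0$ and $j=1$, we obtain $m(r-1)+4\ge mr+1$ inequivalent progressions.

\medskip\noindent
\textbf{Case 2:} $A_\zeta=A_{\zeta'}=f$ for some $\zeta\ne\zeta'$ in $B$.

Here $f$ is a doubleton, and we may assume that $\eta=\zeta'-\zeta\notin H_f$. Otherwise take $\xi\in B$ with $A_\xi\ne f$. By Lemma~\ref{sets}, $A_\xi=A_{\xi+\eta}$ is a doubleton $e$, and $\eta\notin H_e$ by \eqref{HH}, so we can use $e$ in place of $f$.

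Every system $\mathcal L(\omega^0)$ now has $r$ types which stay distinct when maps on $G$ are compared off finite sets: two on $f$ and one on each other edge. By Lemma~\ref{lines} there are no others. So two types on the same edge which agree off a finite set are equal.

Suppose that $A_\xi=e$ is a doubleton and $\omega(\xi)=\omega'(\xi)$. Choosing $\omega^0(\xi)\ne\omega(\xi)$, we deduce that $\pi_e\phi_\omega=\pi_e\phi_{\omega'}$. By Lemma~\ref{sets}(1), the value of a color at $\xi$ therefore determines its value at each $\xi'\in B$ with $A_{\xi'}\ne e$. Apply this first with $\xi=\zeta$, which shows that all the other sets are doubletons. Then apply it at a point whose set is not $f$. We find that $\omega(\zeta)$ determines $\omega$. Hence $\W=\{\omega^0,\omega^1\}$, and these two colors differ everywhere on $B$.

Let $B^*\subset B$ consist of $\zeta$, $\zeta'$ and one point for each other edge, so that $\#B^*=r$. Choose $\xi,\xi'\in B$ with $A_\xi\ne A_{\xi'}$, put $\delta=\xi'-\xi$, and use the period $(0,\omega^0),(\delta,\omega^1)$. There is a ladder progression with tail $\omega^1$ for each $h\in B^*$, and one with tail $\omega^0$ for each $h\in B^*-\delta$. In each of them the step lies along the corresponding edge, and the offset equals the step.

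Two of these with the same tail are inequivalent by the choice of $B^*$. Suppose that two with different tails, at $h$ and $h'$, are equivalent, with steps along $e$. Then $h-h'\in H_e$. Since $\pi_e\phi_{\omega^0}$ is $H_e$-invariant, we get $\pi_e\phi_{\omega^0}=\pi_e\phi_{\omega^1}$. This fails at any point of $B$ whose set is not $e$.

Finally, the spike at $h=\xi$ with index $2$ has tail $\omega^1$. Its step spans $V(A_\xi)$, and its offset is not in $V(A_\xi)$. So it is inequivalent to all the others, and we have $2r+1$ progressions.
\end{proof}

To obtain a threshold linear in $r$, we use almost all of $B$ at once. The point is the symmetry of addition: if $h=\xi+\xi'$, then entries placed at $-\xi$ and $-\xi'$ both land in $B$.

\begin{proposition}\label{large}
If $r\ge60$, then $k<1.2\cdot10^7\,r$.
\end{proposition}

\begin{proof}
Let $B'$ be the set of $\zeta\in B$ such that $A_\zeta$ is a doubleton and no other point of $B$ has the same set. Put $s=\#B'$, so $s<r$.

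\medskip\noindent
\textbf{Step 1:} $s\ge r-4$.

Take the list with all $\gamma_i=0$ and with two colors in alternation. At $h=\xi\in B$, the ladder words are $u_1\cdots u_ja^{k-j}$ with $a\in A_\xi$. Distinct words of this form have distinct Parikh vectors. Indeed, the difference from $\Psi(u_1\cdots u_k)$ is $\sum_{i>j}(\E_a-\E_{u_i})$, and if this is non-zero it determines $a$ and the number of letters changed. Exactly $(\#A_\xi-1)(k-1)$ of these words are non-constant. By Lemma~\ref{sets}(1), the ladder words give $(r-1)k+1$ vectors in all.

Suppose that the two colors differ at $\xi$, and let $b\in A_\xi\setminus\{u_1,u_2\}$. The spike words $u_1\cdots u_{j-1}bu_j^{k-j}$, $1\le j\le k-1$, have distinct Parikh vectors, since deleting $b$ leaves distinct words of the form just considered. The only ladder word at $\xi$ with exactly one $b$ is $u_1\cdots u_{k-1}b$. So $\xi$ contributes $(\#A_\xi-2)(k-2)$ further vectors.

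As $(r-1)k+1+2(k-2)\ge rk$, and the colors can be chosen to differ at any two given points, it follows that $\sum_{\xi\in B}(\#A_\xi-2)\le1$. Hence at least $r-3$ of the distinct sets $A_\xi$ are doubletons.

If $A_\zeta=A_{\zeta'}=f$ with $0\ne\zeta'-\zeta\in H_f$, then by Lemma~\ref{sets} and \eqref{HH} every other edge carries two types, which is impossible. So each repeated doubleton carries two types, and there is at most one of them. Thus $s\ge r-4$.

\medskip\noindent
\textbf{Step 2:} the colors have exactly two restrictions to $B'$.

Suppose there are at least three. For each $\zeta\in B'$, two colors then agree at $\zeta$ and differ elsewhere on $B'$. Let $\W_\zeta$ be the non-empty set of colors taking the other value at $\zeta$. If $\omega\in\W_\zeta$, the edge $A_\zeta$ carries two types in $\mathcal L(\omega)$. By Lemma~\ref{lines}, the sets $\W_\zeta$ are pairwise disjoint. Take distinct $\zeta_1,\dots,\zeta_4\in B'$ and $\omega^i\in\W_{\zeta_i}$. In $\mathcal L(\omega^1)$, the colors $\omega^2,\omega^3,\omega^4$ give three types on $A_{\zeta_1}$, a contradiction.

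\medskip\noindent
\textbf{Step 3:} a list with many ladders and spikes.

Now let $\omega^0,\omega^1$ represent the two restrictions. For $\zeta\in B'$, cutting the tree of $\mathcal L(\omega^0)$ at the edge $A_\zeta$ gives a map $\chi_\zeta:\A\to\{0,1\}$ with $\chi_\zeta(\omega^i(\zeta))=i$, which is constant on $A_g$ for each $g\ne\zeta$.

Suppose that $k\ge1.2\cdot10^7r$, and put $D=10^5$. Write
\[k=sN+q,\quad0\le q<s,\qquad N=N_0+2n,\quad N_0\in\{D,D+1\}.\]
Let $\lambda_\xi\in\{1,\dots,D\}$, for $\xi\in B'$, be parameters to be chosen in Step~4. The list consists of, in this order:
\begin{itemize}
\item $q$ entries $(0,\omega^0)$;
\item for each $\xi\in B'$, $\lambda_\xi$ entries $(-\xi,\omega^1)$ and $N_0-\lambda_\xi$ entries $(-\xi,\omega^0)$;
\item $n$ identical \emph{rounds}, each of which runs through $\xi\in B'$ and has the two entries $(-\xi,\omega^1),(-\xi,\omega^0)$ for each $\xi$.
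\end{itemize}
Thus each $\xi\in B'$ owns $N$ entries. For $h\in G$ put $F_h=B'\cap(h-B')$, so that $\sum_h\#F_h=s^2$.

Consider a ladder or spike word at $h$ whose cut or spike lies in one of the rounds. Let $y_\zeta$ be the number of its letters on which $\chi_\zeta=1$. This depends only on the Parikh vector. The entries owned by $\xi$ contribute $0$ or $N$ to $y_\zeta$ unless $h-\xi=\zeta$. Hence, modulo $N$,
\begin{equation}\label{mod}
y_\zeta\equiv\begin{cases}q\epsilon_{h,\zeta}&(\zeta\notin F_h),\\ q\epsilon_{h,\zeta}+\lambda_{h-\zeta}+x_\zeta&(\zeta\in F_h).\end{cases}
\end{equation}
Here $\epsilon_{h,\zeta}=\chi_\zeta\phi_{\omega^0}(h)\in\{0,1\}$, and $x_\zeta\in[0,2n]$ is the contribution of the entries owned by $h-\zeta$ in the rounds.

Suppose that $m=\#F_h\ge2$. Order $F_h=\{\zeta_1,\dots,\zeta_m\}$ as the points $h-\zeta_i$ are ordered in a round. In round $j+1$, use the entries owned by $h-\zeta_i$ in three ways: a ladder with tail $\omega^0$ cut after the first entry, a spike at the second entry, and a ladder with tail $\omega^1$ cut after the second entry. By Step~2, the tail of the spike agrees with $\omega^0$ on $B'$. The resulting vectors $x\in\Z^m$ are
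\begin{equation}\label{three}
j\1+\1_{[1,i]},\qquad j\1+\1_{[1,i]}+\1_{\{i\}},\qquad(2n-j)\1-\1_{[1,i]},
\end{equation}
where $\1=(1,\dots,1)$ and $\1_I$ is the characteristic vector of $I$.

For $0\le j\le n-2$ and $1\le i\le m$ these vectors are all distinct. Within each family this is clear. The entries of the first two families are at most $n$, and those of the third exceed $n$. Vectors of the first family are non-increasing with entries differing by at most $1$, and no vector of the second has both properties. Since $2n<N$, the corresponding Parikh vectors are distinct by \eqref{mod}.

Keep only those $j$ for which neither $j+[0,D+2]$ nor $2n-j+[0,D]$ contains an integer congruent to $0$ or $\pm q$ modulo $N$. At least $n-6D-13$ values of $j$ remain. Let $\mathcal V_h$ be the resulting set of Parikh vectors. Then
\[\#\mathcal V_h\ge3(n-6D-13)\,\#F_h.\]
By \eqref{mod}, each element of $\mathcal V_h$ determines $F_h$, as the set of $\zeta$ with $y_\zeta\not\equiv0,q\pmod N$.

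\medskip\noindent
\textbf{Step 4:} the choice of $\lambda$.

Call $h$ \emph{admissible} if $\#F_h\ge3$, or if $F_h$ consists of two points whose sum is $h$. Any other $h$ with $F_h\ne\emptyset$ has $\#F_h\le2$ and equals $2\zeta$ for some $\zeta\in B'$. So the sum of $\#F_h$ over admissible $h$ is at least $s^2-2s$.

Choose the $\lambda_\xi$ independently and uniformly. Let $h\ne h'$ be admissible and put $\eta=h'-h$. The sets $\mathcal V_h$ and $\mathcal V_{h'}$ can meet only if $F_h=F_{h'}=F$. In that case $m=\#F\ge3$ and $F+\eta=F$, so for given $h$ there are at most $m-1$ such $h'$.

The entries of each vector in \eqref{three} differ by at most $2$. So by \eqref{mod}, if $\mathcal V_h$ meets $\mathcal V_{h'}$, then for some residue $J$
\[\lambda_\xi-\lambda_{\xi+\eta}\in J+c_\xi+[-2,2]\pmod N\qquad\text{for all }\xi\in F,\]
where the integers $c_\xi$ do not depend on $\lambda$. Any one of these relations confines $J$ to a fixed set of at most $2D+3$ residues. Fix $J$, and omit one relation from each cycle of the map $\xi\mapsto\xi+\eta$. At least $m/2$ relations remain, and each in turn leaves at most five values for a new variable. Therefore $\mathcal V_h$ meets $\mathcal V_{h'}$ for some admissible $h'\ne h$ with probability at most
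\[\max_{m\ge3}\ (m-1)(2D+3)(5/D)^{m/2}<\tfrac16.\]

Hence, for some choice of $\lambda$, the admissible $h$ without such a collision satisfy $\sum\#F_h\ge\frac56(s^2-2s)$. Since $2n\ge k/s-D-2$, the list has at least
\[\tfrac52(s^2-2s)(n-6D-13)\ge\tfrac54(s-2)\bigl(k-(13D+28)s\bigr)\]
Parikh vectors. As $r\ge60$, we have $\frac54(s-2)\ge\frac54(r-6)\ge\frac98r$. As $k\ge9(13D+28)r$, the last factor is at least $\frac89k$. So there are at least $rk$ vectors, contrary to Lemma~\ref{list}.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be the largest of $1.2\cdot10^7$ and the numbers $k_*(r)/r$ for $3\le r<60$. If $k\ge Cr$ and $\mabp_\alpha(k)<rk$, then $(*)$ holds. This contradicts Proposition~\ref{fixed} if $r<60$, and Proposition~\ref{large} if $r\ge60$.

A rotation word is recurrent and aperiodic by projection. For any $k$-pattern $S$, the $k$ translates of its partition cut the circle into at most $rk$ half-open arcs, each of which determines an $S$-factor. So equality holds, as was already shown in \cite{KWZ}.
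\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $\A=\{0,1,\dots,r-1\}$ and let $\theta$ be irrational. For $1\le a\le r-1$ put
\[\alpha(n)=a\quad\text{if}\quad n\equiv2^a\pmod{2^r}\quad\text{and}\quad n\theta\in\bigl[0,\tfrac1{r+1}\bigr)\pmod1,\]
and put $\alpha(n)=0$ at all other positions. Any prefix recurs at each multiple $d$ of $2^r$ for which the fractional part of $d\theta$ is small enough. So $\alpha$ is recurrent. For each $a\ne0$ and $d\ge1$, both $0$ and $a$ occur infinitely often along $2^a+2^rd\,\N$. So $\alpha$ is aperiodic by projection. By Theorem~\ref{KWZ}, it remains to prove the upper bound.

Let $S$ be a $k$-pattern with $k\le r$. Split it into its non-empty congruence classes $S_1,S_2,\dots$ modulo $2^r$, of sizes $k_1\ge k_2\ge\cdots$. In a given $S$-factor, each non-zero letter occurs in at most one class. Hence the $S$-factors which use at most one of the non-zero letters have at most $(r-1)k_1+1$ Parikh vectors.

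For a residue $h$ modulo $2^r$, let $F_h$ be the set of $i$ such that $h+S_i$ lies in one of the classes $2^a$, $1\le a\le r-1$. The differences $2^a-2^b$ with $a\ne b$ are distinct modulo $2^r$. So any two indices lie together in at most one $F_h$. We claim that the $S$-factors $\alpha[n+S]$ with $n\equiv h$ which use at least two different non-zero letters have at most
\[\sum_{i<j,\ i,j\in F_h}k_ik_j\]
Parikh vectors. This is clear if $\#F_h\le2$.

Suppose that $\#F_h\ge3$, and put $\kappa=\sum_{i\in F_h}k_i\le r$. The factor $\alpha[n+S]$ is determined by which of $\kappa$ half-open arcs of length $1/(r+1)$ contain $n\theta$. Their total length is less than $1$, so we can cut the circle outside them and list their endpoints, with multiplicity, as $z_1\le\dots\le z_{2\kappa}$. A point covered at least twice lies in $[z_2,z_{2\kappa-1})$. So there are at most $2\kappa-3$ factors to count. On the other hand, the sum above is the number of edges of a complete multipartite graph on $\kappa$ vertices with at least three parts. This graph contains a triangle, and each other vertex is adjacent to at least two vertices of the triangle. So it has at least $2\kappa-3$ edges, which proves the claim.

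Summing over $h$, the number of remaining Parikh vectors is at most
\[\sum_{j\ge2}k_j\sum_{i<j}k_i\le(k-k_1)(k-1)\le(r-1)(k-k_1).\]
The total is therefore at most $(r-1)k+1$.
\end{proof}

\begin{remark}
Theorem~\ref{main} fails for $r=2$, where there are only $k+1$ Parikh vectors of length $k$. By the examples of \cite{ZXZ1}, it also fails for two-dimensional words which have a transverse recurrence direction and are non-doubly periodic by projection, in the sense of that paper.
\end{remark}

\begin{remark}
We have not tried to optimize $C$. For $r\ge3$, let $k_0(r)$ be the least integer such that $\mu(r,k)=rk$ for all $k\ge k_0(r)$. Theorems~\ref{main} and~\ref{small} give $r<k_0(r)\le\lceil Cr\rceil$. We do not know whether $k_0(r)/r$ has a limit.
\end{remark}

\end{document}
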